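\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Topology of isometrically homogeneous ANRs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a connected Polish ANR, with a compatible metric whose isometry group acts transitively. We show that $X$ is a manifold modeled on a separable Hilbert space as soon as the path component of the identity in that group has a dense orbit. Banakh and Repov\v{s} had obtained this conclusion when cubes of all dimensions in $X$ can be approximately lifted to the group.

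As a consequence, the quotient of a locally connected Polish group by a closed balanced subgroup is a Hilbert manifold if and only if it is an ANR. For balanced subgroups, this answers a question about ANR groups from the survey of Halverson and Repov\v{s}.
\end{abstract}
\maketitle

\section{Introduction.}

Dobrowolski and Toru\'nczyk proved in 1981 that a Polish group which is an absolute neighborhood retract (ANR) is a Hilbert manifold\footnote{That is, a manifold modeled on $\ell_2$ or on some $\R^n$. Our other conventions are gathered in Section 2.} (\cite{DT}). This is an infinite-dimensional counterpart of the solution of Hilbert's fifth problem. In the locally compact setting, that solution extends from groups to their homogeneous spaces: a locally compact, locally contractible metric space with a transitive isometry group is a manifold. This follows from a theorem stated by Szenthe, for which complete proofs were given by Hofmann and Kramer (\cite{HK}) and by Antonyan and Dobrowolski (\cite{AD}).

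Banakh and Repov\v{s} asked how to recognize Hilbert manifolds among isometrically homogeneous spaces (\cite[Problem 1.1]{BR}). They proved that an isometrically homogeneous Polish ANR $X$ is a Hilbert manifold under an additional assumption: for every $n$, every map $[0,1]^n\to X$ can be approximated by maps which lift to $\Iso(X)$ through an orbit map (\cite[Theorem 1.3]{BR}). Such lifts play the role of the right translations used in \cite{DT}. To produce them, Banakh and Repov\v{s} apply Michael's selection theorem, which requires a stabilizer that is locally $n$-connected for every $n$.

Our main result requires no lifting of cubes. It is enough that a path of isometries can bring any point close to any other.

\begin{thm*}
Let $X$ be a connected, isometrically homogeneous Polish ANR. If the path component of the identity in $\Iso(X)$ has a dense orbit, then $X$ is a Hilbert manifold.
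\end{thm*}

The hypothesis follows from the case $n=1$ of the assumption in \cite{BR}: if $g(t)$ is an approximate lift of a path from the base point to $y$, then $g(t)g(0)^{-1}$ starts at the identity and brings the base point close to $y$.

The proof distinguishes two cases, according to whether or not there is a ball whose points can be joined by $\eta$-chains of bounded length for each $\eta>0$. If there is such a ball, we move a cube by a one-parameter family of isometries, and stop the motion at a time which depends on the point. If there is none, we use a lemma that provides continuous selections for invariant open subsets of $X\times X$. This second case, and the lemma, need no assumption on the group beyond transitivity.

In the last section we turn to coset spaces. Halverson and Repov\v{s} ask in \cite[Section 7]{HR} whether a coset space $G/H$ of a Polish group must be a manifold when it is an ANR, and in particular what happens when $G$ itself is an ANR. We settle the latter question when $H$ is \emph{balanced}, a condition which ensures that $G/H$ has an invariant metric. No assumption is made on the topology of $H$.

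\begin{thm*}
Let $G$ be a locally connected Polish group and $H$ a closed balanced subgroup. Then $G/H$ is a Hilbert manifold if and only if it is an ANR.
\end{thm*}

We do not know whether the hypothesis on paths can be dropped from the first theorem, so the problem of Banakh and Repov\v{s} remains open for arbitrary isometry groups. We say at the end of the paper which case is left.

For background on ANRs and infinite-dimensional topology, the reader may consult \cite{vM}.

\section{Notations and definitions.}

We write $I=[0,1]$. Maps are continuous unless we say otherwise, and $B(x,r)$ is an open ball. Two maps $f,f'$ into a metric space are \emph{$\eps$-close} if $d(f(k),f'(k))<\eps$ for all $k$. An \emph{$\eps$-homotopy} is a homotopy all of whose stages are $\eps$-close to the initial one.

Until the end of Section 4, $X$ is a connected Polish ANR with a compatible metric $d$, which need not be complete. We assume that $X$ is \emph{isometrically homogeneous}, meaning that the group $G=\Iso(X)$ of surjective isometries acts transitively. With the topology of pointwise convergence, $G$ is a second countable topological group acting continuously on $X$. The path component $G_0$ of the identity is a normal subgroup, so if one $G_0$-orbit is dense then all of them are.

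We use two standard properties of ANRs. First, $X$ is locally contractible. By homogeneity, for each $\eps>0$ there is then $r\in(0,\eps)$ such that every $B(y,r)$ is contractible in $B(y,\eps)$. Second, there are a neighborhood $W$ of the diagonal in $X\times X$ and a map $\lambda\colon W\times I\to X$ such that
$$\lambda(x,y,0)=x,\qquad \lambda(x,y,1)=y,\qquad \lambda(x,x,t)=x .$$
Thus a map from a compact space to $X$ is joined to every sufficiently close map by a small homotopy, which is stationary wherever the two maps agree.

The following two results will allow us to recognize manifolds. The first is \cite[Theorem 3.1]{BR}, and rests on the theorem of Szenthe mentioned above. The second is due to Toru\'nczyk (\cite{To}).

\begin{thm}\label{euclid}
If some ball of $X$ is totally bounded, then $X$ is a finite-dimensional manifold.
\end{thm}

\begin{thm}\label{tor}
A Polish ANR $Y$ is an $\ell_2$-manifold if, for every open cover $\mathcal U$ of $Y$ and every sequence of maps $f_n\colon I^n\to Y$, there are maps $f'_n$ which are $\mathcal U$-close to $f_n$ and whose images form a discrete family.
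\end{thm}

We will apply Theorem \ref{tor} through the next lemma. The argument goes back to \cite{DT} (see also \cite{BZ} and \cite[Section 4]{BR}); we include it in the form that we need.

\begin{lem}\label{criterion}
Assume that for every $\eps>0$ there is $\delta>0$ such that, for every $n$ and every compact $F\subseteq X$, every map $I^n\to X$ is $\eps$-homotopic to a map whose image is at distance at least $\delta$ from $F$. Then $X$ is an $\ell_2$-manifold.
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{criterion}]
Given $\mathcal U$, pick a $1$-Lipschitz function $\alpha\colon X\to(0,1]$ such that each $B(x,\alpha(x))$ is contained in a member of $\mathcal U$. Choose pairs $(\eps_l,\delta_l)$, $l\ge 0$, as in the hypothesis, with $\delta_l\le\eps_l\le 2^{-l-3}$ and $\eps_{l+1}\le\delta_l/4$.

Consider $f\colon I^n\to X$ and a compact set $F$. Let $i(k)$ be the least $i\ge0$ with $2^{-i}\le\alpha(f(k))$. Choose maps $\beta_l\colon I^n\to I$ equal to $1$ where $\alpha\circ f\ge 2^{-l}$ and to $0$ where $\alpha\circ f\le 2^{-l-1}$. For $l=0,\ldots,\max_k i(k)$ in turn, take an $\eps_l$-homotopy which moves the current map to distance at least $\delta_l$ from $F$, and run it at the point $k$ until time $\beta_l(k)$. The image of $k$ does not move before step $i(k)-1$, and it undergoes the whole of step $i(k)$. Hence the final map $f'$ satisfies
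$$d(f'(k),f(k))\le\alpha(f(k))/2,\qquad d(f'(k),F)\ge\delta_{i(k)}/2 .$$

Apply this successively to the maps $f_n$, taking for $F$ the union of the images already built. Given $z\in X$, choose $i$ with $2^{-i}\le\alpha(z)/2$, and let $\rho=\min(\alpha(z),\delta_i)/4$. If $f'_n(k)\in B(z,\rho)$, then $\alpha(f_n(k))\ge\alpha(z)/2$, so $i(k)\le i$, and $B(z,\rho)$ misses all the earlier images. The family of images is therefore discrete.
\end{proof}

Finally, we recall the elementary half of Effros's theorem (\cite{Ef}), which does not require $G$ to be Polish.

\begin{lem}\label{effros}
For every neighborhood $V$ of $1$ in $G$ and every $x\in X$, the set $\overline{Vx}$ is a neighborhood of $x$.
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{effros}]
Pick a neighborhood $U$ of $1$ with $U^{-1}U\subseteq V$. Countably many translates of $Ux$ cover $X$, so $\overline{Ux}$ has nonempty interior by Baire's theorem. This interior contains $ux$ for some $u\in U$, and $u^{-1}\overline{Ux}\subseteq\overline{Vx}$.
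\end{proof}

\section{A lemma about invariant open sets.}

Let $\Omega\subseteq X\times X$ be open and invariant under the diagonal action of $G$, and set $\Omega_y=\{z\colon (y,z)\in\Omega\}$. An \emph{$\Omega$-lift} of a map $f\colon K\to X$ is a map $s\colon K\to X$ such that $s(k)\in\Omega_{f(k)}$ for all $k$. We will often use the following consequence of openness: if $C\subseteq\Omega_y$ is compact, then some neighborhood of $C$ is contained in $\Omega_{y'}$ for all $y'$ close to $y$.

If we had $f(k)=g(k)x$ for a map $g\colon K\to G$, then $k\mapsto g(k)z$ would be an $\Omega$-lift for any $z\in\Omega_x$. The lemma below is a substitute for this construction. It matters that we enlarge $\Omega$ only twice, whatever the dimension of $K$.

\begin{lem}\label{lift}
Let $\Omega^0\subseteq\Omega^1\subseteq\Omega^2$ be nonempty invariant open subsets of $X\times X$. Assume that, for each $y$, any two points of $\Omega^0_y$ are joined by a path in $\Omega^1_y$, and every loop in $\Omega^1_y$ is null-homotopic in $\Omega^2_y$. Let $K$ be a contractible compact polyhedron and $f\colon K\to X$ a map. Then:
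\begin{itemize}
\item[(a)] $f$ has an $\Omega^2$-lift;
\item[(b)] any two $\Omega^0$-lifts of $f$ which agree at some point are homotopic through $\Omega^2$-lifts.
\end{itemize}
\end{lem}

We begin by showing that, as $y$ moves along a path, an essential sphere in $\Omega_y$ cannot become trivial, and any sphere can be carried along. These properties are close to the conditions on vanishing and emerging cycles in Meigniez's criterion for a submersion to be a fibration (\cite{Me}).

\begin{lem}\label{vanish}
Let $\Omega$ be open and invariant, $\gamma\colon I\to X$ a path, and $u_t\colon S^j\to\Omega_{\gamma(t)}$, $t\in I$, a continuous family of maps, where $j\ge0$. If $u_t$ is null-homotopic in $\Omega_{\gamma(t)}$ for one value of $t$, then it is for all values.
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{vanish}]
Let $T$ be the set of these values, and fix $t_0\in I$. For $t$ close to $t_0$, the maps $u_t$ and $u_{t_0}$ are homotopic in $\Omega_{\gamma(t)}$. Since a null-homotopy has compact image, it follows that $T$ is open.

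Now assume that $t_0\in\overline T$, and let $x=\gamma(t_0)$. Choose a neighborhood $V$ of $1$ such that $g^{-1}u_{t_0}$ is homotopic to $u_{t_0}$ in $\Omega_x$ for all $g\in V$. By Lemma \ref{effros}, we can take $t\in T$ so close to $t_0$ that $\gamma(t)\in\overline{Vx}$ and $u_{t_0}$ is null-homotopic in $\Omega_{\gamma(t)}$. The same null-homotopy lies in $\Omega_{gx}$ for some $g\in V$. Applying $g^{-1}$, we see that $g^{-1}u_{t_0}$, hence also $u_{t_0}$, is null-homotopic in $\Omega_x$. So $T$ is closed.
\end{proof}

\begin{lem}\label{transport}
Let $\gamma\colon[a,b]\to X$ be a path, $C\subseteq X$ a compact set and $\theta>0$. There is a homotopy $T_t\colon C\to X$, $t\in[a,b]$, starting at the inclusion, such that for every $t$ some $g\in G$ satisfies
$$d(g\gamma(a),\gamma(t))<\theta\quad\text{and}\quad\forall c\in C\ \ d(gc,T_tc)<\theta .$$
\end{lem}

In particular, if $\Omega$ is open and invariant and $C'\subseteq C\cap\Omega_{\gamma(a)}$ is compact, then for small enough $\theta$ we have $T_t(C')\subseteq\Omega_{\gamma(t)}$ for all $t$. This can be arranged for finitely many pairs $(\Omega,C')$ at once.

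\begin{proof}[\bf Proof of Lemma \ref{transport}]
Let $x=\gamma(a)$. Choose a neighborhood $V$ of $1$ such that $\lambda(c,vc,\cdot)$ is defined and stays in $B(c,\theta)$ for all $c\in C$ and $v\in V$. Choose $\eta<\theta/2$ with $B(x,2\eta)\subseteq\overline{Vx}$, and a subdivision $a=t_0<\dots<t_N=b$ with $\diam\gamma([t_i,t_{i+1}])<\eta$ for all $i$.

Set $g_0=1$. If $d(g_ix,\gamma(t_i))<\eta$, then $g_i^{-1}\gamma(t_{i+1})\in B(x,2\eta)$. So there is $v_i\in V$ such that $g_{i+1}=g_iv_i$ satisfies $d(g_{i+1}x,\gamma(t_{i+1}))<\eta$. For $t=(1-s)t_i+st_{i+1}$ with $s\in I$, set $T_tc=g_i\lambda(c,v_ic,s)$ and take $g=g_i$.
\end{proof}

We can now describe the lifts of a path. Spaces of paths carry the uniform topology, and $\Omega^0,\Omega^1,\Omega^2$ are as in Lemma \ref{lift}.

\begin{lem}\label{paths}
Let $\gamma\colon I\to X$ be a path and $z\in\Omega^0_{\gamma(0)}$. Denote by $\cL(\gamma)$ the space of $\Omega^2$-lifts of $\gamma$ starting at $z$. Then $\cL(\gamma)$ contains $\Omega^0$-lifts, they all belong to a single path component $\cL_0(\gamma)$, and $\cL_0(\gamma)$ is weakly contractible.
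\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{paths}]
For $J=[a,b]\subseteq I$ with $a<b$, let $\cS(J)$ be the space of all $\Omega^2$-lifts of $\gamma|_J$, and let $e_J\colon\cS(J)\to\Omega^2_{\gamma(a)}$ be the evaluation at $a$. We proceed in four steps.

\smallskip
(1) \emph{The map $e_J$ is a Serre fibration.} Let $P$ be a cube, $s\colon P\to\cS(J)$ a map, and $h\colon P\times I\to\Omega^2_{\gamma(a)}$ a homotopy starting at $e_J\circ s$. For small $\tau>0$, the set
$$h(P\times I)\cup\{s(p)(t)\colon p\in P,\ a\le t\le a+\tau\}$$
is contained in $\Omega^2_{\gamma(t')}$ for all $t'\in[a,a+\tau]$. Retract the rectangle $[a,a+\tau]\times I$ onto the union of its bottom and left sides, sending the right side to $(a+\tau,0)$. Composing with $s(p)$ on the bottom and $h(p,\cdot)$ on the left gives the required homotopy over $[a,a+\tau]$. We keep it stationary over $[a+\tau,b]$.

\smallskip
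(2) \emph{Two $\Omega^0$-lifts $\sigma,\sigma'$ of $\gamma|_J$ with $\sigma(a)=\sigma'(a)$ are joined by a path in a fiber of $e_J$.} For each $t$, there is a path from $\sigma(t)$ to $\sigma'(t)$ in $\Omega^1_{\gamma(t)}$. Adding short arcs of $\sigma$ and $\sigma'$ to it, we get a homotopy through $\Omega^1$-lifts over a neighborhood of $t$. Subdivide $J$ so that such a homotopy exists over each piece. At a division point, the two adjacent homotopies give two paths in the fiber of $\Omega^1$ with the same endpoints. These paths are homotopic relative to their endpoints in the fiber of $\Omega^2$. Likewise, the loop obtained at $a$ is null-homotopic in $\Omega^2_{\gamma(a)}$. The construction in (1) lets us modify each homotopy near the left end of its piece, and reparametrize it elsewhere, so that it starts with any prescribed path in the same relative homotopy class. Doing this from left to right, beginning with the constant path at $a$, we make the homotopies fit together.

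\smallskip
By Lemma \ref{transport} there is an $\Omega^0$-lift $\sigma$ of $\gamma$ starting at $z$. Below, all base points are given by $\sigma$.

\smallskip
(3) \emph{The map $e_J$ is onto on $\pi_j$ for all $j\ge1$.} Take a based sphere in $\Omega^2_{\gamma(a)}$. By Lemma \ref{transport}, we can carry it over $J$ inside $\Omega^2$ while keeping its base point inside $\Omega^0$. This gives a sphere in $\cS(J)$ based at an $\Omega^0$-lift $\sigma'$ with $\sigma'(a)=\sigma(a)$. Changing the base point to $\sigma|_J$ along a path given by (2) does not change its image under $e_J$ in $\pi_j$.

\smallskip
(4) \emph{The map $e_I$ is injective on $\pi_j$ for all $j\ge1$.} Let $u\colon S^j\to\cS(I)$ represent an element of the kernel, and write $u_t(p)=u(p)(t)$. By Lemma \ref{vanish}, each $u_t$ is null-homotopic in $\Omega^2_{\gamma(t)}$. If $J$ is a small enough interval around $t$, the restriction of $u$ to $J$ is null-homotopic in $\cS(J)$: first deform it to the family constantly equal to $u_t$, then contract $u_t$. So we can find $0=t_0<\dots<t_N=1$ such that $u$ restricts trivially to each $[t_i,t_{i+1}]$.

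For $0<i<N$, let $J'=[0,t_i]$ and $J=[t_i,t_{i+1}]$. The space $\cS(J'\cup J)$ is the fiber product of $\cS(J')$ and $\cS(J)$ over $\Omega^2_{\gamma(t_i)}$. By (1), we have an exact Mayer--Vietoris sequence
\begin{multline*}
\pi_{j+1}\cS(J')\times\pi_{j+1}\cS(J)\longrightarrow\pi_{j+1}\Omega^2_{\gamma(t_i)}\\
\longrightarrow\pi_j\cS(J'\cup J)\longrightarrow\pi_j\cS(J')\times\pi_j\cS(J).
\end{multline*}
The first arrow is onto by (3), so the last one is injective. By induction on $i$, the class of $u$ is trivial.

\smallskip
Thus $e_I$ is a Serre fibration inducing isomorphisms on $\pi_j$ for all $j\ge1$. The path component of $\sigma$ in its fiber $\cL(\gamma)$ is therefore weakly contractible. By (2), this component contains all the $\Omega^0$-lifts starting at $z$.
\end{proof}

To pass from paths to polyhedra we use a lemma of Weiss (\cite[Lemma 2.2]{We}): \emph{a Serre microfibration with weakly contractible fibers is a Serre fibration.} Here a map is a Serre microfibration if every homotopy lifting problem for a cube can be solved for some positive time.

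\begin{proof}[\bf Proof of Lemma \ref{lift}]
Fix $k_0\in K$ and $z\in\Omega^0_{f(k_0)}$; for (b), choose them so that both lifts send $k_0$ to $z$. Pick $c\colon K\times I\to K$ with $c(k,0)=k_0$ and $c(k,1)=k$, and let $\gamma_k(t)=f(c(k,t))$. Let $\mathcal P$ be the space of paths in $X$ starting at $z$, and set
$$E=\{(k,s)\in K\times\mathcal P\colon s\in\cL_0(\gamma_k)\}.$$
This set is open. Indeed, a path in $\cL(\gamma_k)$ from $s$ to an $\Omega^0$-lift is, by compactness, also a path in $\cL(\gamma_{k'})$ from $s$ to an $\Omega^0$-lift when $k'$ is close to $k$. Using $\lambda$, we can prolong it to any $s'$ close to $s$.

It follows that the projection $E\to K$ is a Serre microfibration, since for a short time one may keep the second coordinate constant. Its fibers are weakly contractible by Lemma \ref{paths}, so it is a Serre fibration. Hence it has a section, and any two sections are homotopic through sections. Evaluating a section at $t=1$ gives an $\Omega^2$-lift of $f$, which proves (a). Every $\Omega^0$-lift $s$ of $f$ with $s(k_0)=z$ comes in this way from the section $k\mapsto s(c(k,\cdot))$, which proves (b).
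\end{proof}

As a first application, close maps are homotopic with a control that depends neither on the dimension nor on the position in $X$.

\begin{cor}\label{close}
For every $\eps>0$ there is $\eta>0$ such that, for all $n$, any two $\eta$-close maps $f,f'\colon I^n\to X$ are $\eps$-homotopic.
\end{cor}

\begin{proof}[\bf Proof of Corollary \ref{close}]
Choose $\eta<r_0<r_1<r_2=\eps$ so that a ball with one of the first three radii is contractible in the concentric ball with the next one. Let $\Omega^i=\{(y,z)\colon d(y,z)<r_i\}$. Form $K$ by attaching an interval to $I^n$ at the origin. Extend $f$ to be constant on this interval, and extend $f'$ by a path from $f'(0)$ to $f(0)$ in $B(f(0),r_0)$. Then $f$ and $f'$ are $\Omega^0$-lifts of $f$ which agree at the free end of the interval, and Lemma \ref{lift}(b) applies.
\end{proof}

\section{Topology of $X$.}

\begin{defn}
We say that $X$ has the \emph{avoidance property} if for every $\eps>0$ there is $\delta>0$ such that, for every $n$ and every compact $F\subseteq X$, every map $I^n\to X$ is $\eps$-close to a map whose image is at distance at least $\delta$ from $F$.
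\end{defn}

By Corollary \ref{close} and Lemma \ref{criterion}, the avoidance property implies that $X$ is an $\ell_2$-manifold.

For $\eta>0$, let $D_\eta(y,z)$ be the least $N$ for which there are points $y=y_0,\ldots,y_N=z$ with $d(y_i,y_{i+1})<\eta$ for all $i$. Since $X$ is connected, $D_\eta$ is finite. It is a $G$-invariant metric, compact sets are $D_\eta$-bounded, and $D_{\eta'}\ge D_\eta$ when $\eta'\le\eta$. We call a set \emph{chain-bounded} if it is $D_\eta$-bounded for every $\eta$. For instance, all balls of a Banach space are chain-bounded, while no ball of $\R^{\mathbb N}$ is, for any compatible invariant metric. We begin with spaces of the second kind.

\begin{prop}\label{unbounded}
If no ball of $X$ is chain-bounded, then $X$ has the avoidance property.
\end{prop}

The idea is to move each point by an amount which is small for $d$ but very large for some $D_\eta$.

\begin{proof}[\bf Proof of Proposition \ref{unbounded}]
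Let $\Omega(\eps,\eta,L)$ be the interior of
$$\{(y,z)\colon d(y,z)<\eps\text{ and }D_\eta(y,z)>L\}.$$
This is an invariant open set, and it contains every pair with $d(y,z)<\eps$ and $D_\eta(y,z)>L+2$.

\begin{claim}\label{tower}
For every $\eps'>0$ there is $\eps<\eps'$ with the following property. For every $\eta>0$ there is $\eta'\le\eta$ such that, for all $L$, $y$ and $j\ge0$, every map $u\colon S^j\to\Omega(\eps,\eta,L+3)_y$ is null-homotopic in $\Omega(\eps',\eta',L)_y$.
\end{claim}

\begin{proof}[\bf Proof of Claim \ref{tower}]
Choose $\eps<\eps'/2$ so that $B(y,\eps)$ is contractible in $B(y,\eps'/2)$. Given $\eta$, choose $r$ so that $B(y,r)$ is contractible in $B(y,\min(\eta,\eps'/2))$. Then choose $\eta'\le\eta$ so that $B(y,r)$ is $D_{\eta'}$-unbounded. By homogeneity these choices work for all $y$.

The map $u$ has a null-homotopy with compact image $C\subseteq B(y,\eps'/2)$. Pick $y'\in B(y,r)$ with $D_{\eta'}(y',C)>L+2$, and a path $\gamma$ from $y$ to $y'$ in $B(y,\min(\eta,\eps'/2))$. For all $t$ and all $z\in u(S^j)$, we have $d(\gamma(t),z)<\eps'$ and
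$$D_{\eta'}(\gamma(t),z)\ge D_\eta(\gamma(t),z)\ge D_\eta(y,z)-1>L+2 .$$
So $u$ takes its values in $\Omega(\eps',\eta',L)_{\gamma(t)}$ for all $t$. For $t=1$ this set contains $C$. Lemma \ref{vanish} shows that $u$ is null-homotopic for $t=0$ as well.
\end{proof}

Now fix $\eps_2>0$, and use the claim twice to obtain $\eps_1$ and then $\eps_0$. Choose $\eta_0$ so that balls of radius $\eps_0$ are $D_{\eta_0}$-unbounded; the claim then provides $\eta_1$ and $\eta_2$. For every $L$, the sets
$$\Omega^i=\Omega(\eps_i,\eta_i,L+6-3i),\qquad i=0,1,2,$$
satisfy the hypotheses of Lemma \ref{lift}. Given $f\colon I^n\to X$ and a compact $F$, take an integer $L$ larger than the $D_{\eta_2}$-diameter of $f(I^n)\cup F$, and let $f'$ be an $\Omega^2$-lift of $f$. Then $f'$ is $\eps_2$-close to $f$. Moreover $d(f'(k),F)\ge\eta_2$ for all $k$, since otherwise we would have $D_{\eta_2}(f(k),f'(k))\le L$. As $\eta_2$ depends only on $\eps_2$, we are done.
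\end{proof}

We now turn to the other case, where the hypothesis on $G_0$ is used.

\begin{prop}\label{bounded}
Assume that some ball of $X$ is chain-bounded but not totally bounded, and that $G_0$ has a dense orbit. Then $X$ has the avoidance property.
\end{prop}

Let us first explain the plan. We replace the image of the cube by a finite net, and look for sequences of isometries under which the points of the net leave a fixed-size neighborhood of every compact set. We make the points leave one after the other. Until a point has left, its images stay close to each other, although they may all drift far from where it started. Composing with the inverse of one term of the sequence removes this common drift. That is why the errors do not add up, however large the net is.

We need some terminology. A sequence $(Y_j)$ of points or subsets of $X$ is \emph{$\sigma$-escaping} if $\liminf_j d(Y_j,z)\ge\sigma$ for all $z\in X$. Using finite nets, one sees that then $\liminf_j d(Y_j,C)\ge\sigma$ for every compact $C$. A sequence of points is \emph{$\sigma$-trapped} if it is contained in a ball of radius $\sigma$. Both properties pass to subsequences and are preserved by applying a fixed element of $G$. A sequence of points which is not $\sigma$-escaping has a $\sigma$-trapped subsequence, and a $2\sigma$-separated sequence is $\sigma$-escaping.

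\begin{lem}\label{stop}
Let $E\subseteq X$ be finite, $\sigma,\theta>0$ and $N\ge1$. Let $c_j\colon I\to G$, $j\ge0$, be functions, not necessarily continuous, with $c_j(0)=1$. Assume that:
\begin{itemize}
\item for all $j$, all $a\in E$ and all $i<N$, the set $c_j([\frac iN,\frac{i+1}N])a$ has diameter at most $\theta$;
\item $(c_j(1)a)$ is $\sigma$-escaping for some $a\in E$.
\end{itemize}
Then there are functions $e_j\colon I\to G$, continuous if the $c_j$ are, such that $e_j(0)=1$,
$$\forall j\ \forall t\in I\ \forall a\in E\quad d(e_j(t)a,a)\le2\sigma+2\theta,$$
and $(e_j(1)a)$ is $\sigma$-escaping for some $a\in E$.
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{stop}]
Pass to a subsequence, and renumber it, so that each sequence $(c_j(i/N)a)_j$ is $\sigma$-escaping or $\sigma$-trapped. Let $i_0$ be the least $i$ for which one of them is $\sigma$-escaping; we have $1\le i_0\le N$. All the sequences with $i<i_0$ are trapped, so $d(c_j(t)a,c_0(t)a)\le 2\sigma+2\theta$ for all $t\le i_0/N$ and $a\in E$. Set $e_j(t)=c_0(ti_0/N)^{-1}c_j(ti_0/N)$.
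\end{proof}

Fix $\delta>0$ and a finite set $A\subseteq X$. Given $S\subseteq A$, we say that a sequence $(g_j)$ in $G$ has \emph{type $S$} if $(g_jw)$ is $\delta$-trapped for $w\in S$ and $\delta$-escaping for $w\in A\setminus S$. We then choose \emph{centers} $a_w$, $w\in S$, such that $g_jw\in B(a_w,\delta)$ for all $j$. The next lemma makes one more point escape without losing the previous ones.

\begin{lem}\label{compose}
Let $(g_j)$ have type $S$, with centers $a_w$. Let $Z_j\subseteq G$ be compact sets whose elements move each center by at most $\rho$. Let $e_j\in Z_j$, and assume that $(e_ja_{w_0})$ is $2\delta$-escaping for some $w_0\in S$. Then, after passing to subsequences of $(g_j)$ and of $(e_j,Z_j)$ separately, we have:
\begin{itemize}
\item[(a)] $Z_jg_jw\subseteq B(a_w,\rho+\delta)$ for $w\in S$;
\item[(b)] $(Z_jg_jw)$ is $\delta$-escaping for $w\in A\setminus S$;
\item[(c)] $(e_jg_j)$ has type $S'$ for some $S'\subsetneq S$.
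\end{itemize}
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{compose}]
Property (a) holds for any subsequences. Let $(z_i)$ be dense in $X$. The set $C_j=Z_j^{-1}\{z_0,\ldots,z_j\}$ is compact. Replacing $(g_j)$ by a subsequence, we may therefore assume that $d(g_jw,C_j)\ge\delta-2^{-j}$ for all $j$ and all $w\in A\setminus S$. Then $d(Z_jg_jw,z_i)\ge\delta-2^{-j}$ for $j\ge i$, which gives (b). Finally $d(e_jg_jw_0,e_ja_{w_0})<\delta$, so $(e_jg_jw_0)$ is $\delta$-escaping. A further common subsequence makes $(e_jg_jw)$ $\delta$-escaping or $\delta$-trapped for each remaining $w\in S$, and (c) follows.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{bounded}]
By homogeneity, there is $r>0$ such that every ball of radius $r$ is chain-bounded and not totally bounded. Let $\delta>0$ be any number small enough for these balls to contain an infinite $6\delta$-separated set. Fix $f\colon I^n\to X$ and a compact $F$. We will find a map which is $143\delta$-close to $f$ and whose image is at distance at least $\delta/2$ from $F$.

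Let $A$ be a finite set such that the balls $B(w,\delta/4)$, $w\in A$, cover $f(I^n)$. Call a sequence $(g_j)$ in $G$ \emph{admissible} if $\diam\{g_jw\colon j\ge0\}\le40\delta$ for every $w\in A$. Constant sequences are admissible of type $A$. Choose $S_0\subseteq A$ minimal such that there is an admissible sequence of type $S_0$. If $S_0$ is not empty, its minimality has the following consequence.

\begin{claim}\label{amplify}
If $S_0\neq\emptyset$, there are $h_j\in G$ and $z\in A$ such that $d(h_jw,w)\le14\delta$ for all $j$ and all $w\in S_0$, while $(h_jz)$ is $20\delta$-escaping.
\end{claim}

\begin{proof}[\bf Proof of Claim \ref{amplify}]
Let $(g_j)$ be admissible of type $S_0$, let $E$ be its set of centers, and fix $b\in E$. Set
$$V=\{v\in G\colon\forall a\in E\ \ d(va,a)<\delta\},$$
and choose $\eta\le\delta$ with $B(b,2\eta)\subseteq\overline{Vb}$. Let $(x_j)$ be a $6\delta$-separated sequence in $B(b,r)$. There is $N\ge1$ such that $D_\eta(b,x_j)\le N$ for all $j$.

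For a given $j$, take a chain $b=y_0,\ldots,y_N=x_j$ with steps less than $\eta$. As in the proof of Lemma \ref{transport}, there are $v_1,\ldots,v_N\in V$ with $d(v_1\cdots v_ib,y_i)<\eta$ for all $i$. Set $c_j(t)=v_1\cdots v_{\lfloor Nt\rfloor}$. The sequence $(c_j(1)b)$ is $4\delta$-separated, so Lemma \ref{stop} applies with $\sigma=2\delta$ and $\theta=\delta$. Evaluating the resulting functions at $1$, we obtain $e_j\in G$ which move each center by at most $6\delta$, and such that $(e_ja)$ is $2\delta$-escaping for some center $a$.

Lemma \ref{compose}, with $Z_j=\{e_j\}$, now gives a sequence $(g'_j)$ of type $S'\subsetneq S_0$ such that $g'_jw\in B(a_w,7\delta)$ for $w\in S_0$. We may assume that $(g'_jw)$ is $20\delta$-escaping or $20\delta$-trapped for each $w\in A$. If all these sequences were trapped, $(g'_j)$ would be admissible, contrary to the choice of $S_0$. So $(g'_jz)$ is $20\delta$-escaping for some $z\in A$, and we can take $h_j=(g'_0)^{-1}g'_j$.
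\end{proof}

Conjugating a single path of isometries by the $h_j$ will produce the continuous motions that we need.

\begin{claim}\label{motion}
Let $(g_j)$ be any sequence of type $S$, where $\emptyset\ne S\subseteq S_0$, and let $E$ be its set of centers. There are paths $e_j\colon I\to G$ starting at $1$ such that $d(e_j(t)a,a)\le70\delta$ for all $j$, $t$ and $a\in E$, and $(e_j(1)a)$ is $2\delta$-escaping for some $a\in E$.
\end{claim}

\begin{proof}[\bf Proof of Claim \ref{motion}]
Let $q_j=g_0h_jg_0^{-1}$. Since $d(g_0w,a_w)<\delta$ for $w\in S$, the isometries $q_j$ and $q_j^{-1}$ move each center by at most $16\delta$. Also, $(q_jg_0z)$ is $20\delta$-escaping. Fix $b\in E$. As the $G_0$-orbit of $b$ is dense, there is a path $u\colon I\to G$ with $u(0)=1$ and $d(u(1)b,g_0z)<\delta$. Set
$$c_j(t)=q_j\,u(t)\,q_j^{-1}.$$
For all $a\in E$ and $t\in I$ we have $d(c_j(t)a,q_ju(t)a)\le16\delta$.

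Choose $N$ so that each set $u([\frac iN,\frac{i+1}N])a$, $a\in E$, has diameter at most $\delta$. The corresponding sets for $c_j$ then have diameter at most $33\delta$. Moreover $d(c_j(1)b,q_jg_0z)\le17\delta$, so $(c_j(1)b)$ is $2\delta$-escaping. We conclude by Lemma \ref{stop}, with $\sigma=2\delta$ and $\theta=33\delta$.
\end{proof}

We now build sets $S_0\supsetneq S_1\supsetneq\dots\supsetneq S_m=\emptyset$ and paths $\Gamma_j\colon[0,m]\to G$. We start with an admissible sequence $(\Gamma_j(0))$ of type $S_0$; if $S_0$ is empty, then $m=0$. Assume that the $\Gamma_j$ are defined on $[0,i]$ and that $(\Gamma_j(i))$ has type $S_i\neq\emptyset$. Let $e_j$ be the paths given by Claim \ref{motion} for this sequence. Apply Lemma \ref{compose} to $(\Gamma_j(i))$, the sets $Z_j=e_j(I)$ and the elements $e_j(1)$. Pass to the corresponding subsequences of $(\Gamma_j)$ and $(e_j)$, and set
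$$\Gamma_j(i+t)=e_j(t)\Gamma_j(i),\qquad t\in I .$$
Then $(\Gamma_j(i+1))$ has type $S_{i+1}$ for some $S_{i+1}\subsetneq S_i$, so the construction stops.

For $w\in A$, let $\ell(w)$ be the least $i$ with $w\notin S_i$. We have:
\begin{itemize}
\item[(i)] $\diam\{\Gamma_j(t)w\colon j\ge0\}\le142\delta$ for all $t\le\ell(w)$;
\item[(ii)] the sequence of sets $\Gamma_j([\ell(w),m])w$ is $\delta$-escaping.
\end{itemize}
Indeed, (i) follows from admissibility when $t=0$, and from Lemma \ref{compose}(a) with $\rho=70\delta$ otherwise. Property (ii) follows from the type of $(\Gamma_j(\ell(w)))$ and from Lemma \ref{compose}(b). Neither is affected by the later extractions.

It remains to choose the stopping time. Let $(\varphi_w)_{w\in A}$ be a partition of unity on $I^n$ subordinate to the sets $f^{-1}(B(w,\delta/4))$, and define
$$\tau(k)=\sum_{w\in A}\varphi_w(k)\ell(w),\qquad f_j(k)=\Gamma_0(\tau(k))^{-1}\,\Gamma_j(\tau(k))\,f(k).$$
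The maps $f_j$ are continuous. For each $k$ there are $w^-,w^+\in A$, both within $\delta/4$ of $f(k)$, such that $\ell(w^-)\le\tau(k)\le\ell(w^+)$. Applying (i) to $w^+$, we get
$$d(f_j(k),f(k))=d\bigl(\Gamma_j(\tau(k))f(k),\Gamma_0(\tau(k))f(k)\bigr)\le142\delta+\delta/2<143\delta .$$
The set $C=\Gamma_0([0,m])F$ is compact. By (ii), we can fix $j$ such that $\Gamma_j([\ell(w),m])w$ is at distance at least $3\delta/4$ from $C$ for every $w\in A$. Applying this to $w^-$, we get
$$d(f_j(k),F)\ge d\bigl(\Gamma_j(\tau(k))f(k),C\bigr)\ge3\delta/4-\delta/4=\delta/2$$
for all $k$. So $f_j$ is the map we were looking for.
\end{proof}

Theorem \ref{euclid} deals with the case where some ball is totally bounded, and Propositions \ref{unbounded} and \ref{bounded} deal with the others. We have therefore obtained our main result.

\begin{thm}\label{main}
Let $X$ be a connected, isometrically homogeneous Polish ANR. Assume that the path component of the identity in $\Iso(X)$ has a dense orbit, or that no ball of $X$ is chain-bounded. Then $X$ is a Hilbert manifold.
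\end{thm}

Connectedness is only a convenience. The components of an isometrically homogeneous, locally Polish ANR are open, Polish, isometrically homogeneous and pairwise isometric, so it is enough to apply the theorem to one of them. In this way one recovers \cite[Theorem 1.3(2)]{BR}.

\section{Coset spaces of Polish groups.}

In this section $G$ denotes an arbitrary Polish group. If $H$ is a closed subgroup, then $G/H$ is a Polish space and the quotient map $q\colon G\to G/H$ is open.

\begin{defn}[\cite{BR}]
A closed subgroup $H$ of $G$ is \emph{balanced} if for every neighborhood $U$ of $1$ there is a neighborhood $V$ of $1$ such that $HV\subseteq UH$.
\end{defn}

When $H$ is balanced, $G/H$ has a compatible $G$-invariant metric, namely the Hausdorff metric associated to a bounded left-invariant metric on $G$ (see the proof of \cite[Corollary 2.1]{BR}).

\begin{thm}\label{coset}
Let $H$ be a closed balanced subgroup of a Polish group $G$, and assume that $G$ or $H$ is locally connected. Then $G/H$ is a Hilbert manifold if and only if it is an ANR.
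\end{thm}

This should be compared with \cite[Corollary 2.2]{BR}, where $H$ has to be locally $n$-connected for all $n$.

\begin{proof}[\bf Proof of Theorem \ref{coset}]
Hilbert manifolds are ANRs, so assume that $G/H$ is an ANR. We first check that if $H$ is locally connected, then so is $G$. Let $V$ be a neighborhood of $1$ in $G$, and let $N\subseteq V$ be a connected neighborhood of $1$ in $H$. Choose an open neighborhood $U\subseteq V$ of $1$ with $U^{-1}U\cap H\subseteq N$, and a connected open neighborhood $O\subseteq q(U)$ of $q(1)$. The set $U'=(U\cap q^{-1}(O))N$ is an open neighborhood of $1$ contained in $V^2$, and $q\colon U'\to O$ is open and onto. Each of its fibers is a union of pairwise intersecting connected sets $uN$, so is connected. Hence $U'$ is connected.

We may thus assume that $G$ is locally connected. Its identity component $G^\circ$ is then open. It is also path-connected, being a connected, locally connected Polish space. The orbits of $G^\circ$ in $G/H$ are open and connected, so they are the components of $G/H$. With an invariant metric, each component is a connected Polish ANR on which the path-connected group $G^\circ$ acts continuously, transitively and by isometries. By Theorem \ref{main} each component is a Hilbert manifold, and they are all homeomorphic.
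\end{proof}

Some assumption such as balancedness is needed, even when $G$ and $H$ are both ANRs. As observed in \cite[Example 2.4]{BR}, the Hilbert cube is the quotient of its homeomorphism group by a point stabilizer, and these two groups are ANRs.

Let us finish with the case that we have not settled. Suppose that a connected, isometrically homogeneous Polish ANR is not a Hilbert manifold. By Theorems \ref{euclid} and \ref{main}, its small balls are chain-bounded but not totally bounded, and no orbit of the path component of the identity in its isometry group is dense. We do not know whether such a space exists. Paths of isometries enter our argument only through the choice of $u$ in Claim \ref{motion}, and a proof of that claim from transitivity alone would rule it out.

\end{document}
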